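\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Duffin--Schaeffer conjecture with slow divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi:\N\to[0,\infty)$ be such that $\sum_n \psi(n)\varphi(n)/n$ diverges. Aistleitner showed in 2013 that, under the \emph{slow divergence} condition
$$
\sum_{2^{2^h}<n\le 2^{2^{h+1}}}\frac{\psi(n)\varphi(n)}{n}=O\left(\frac1h\right),
$$
almost every real $x$ satisfies $|nx-a|<\psi(n)$ for infinitely many coprime pairs $(a,n)$. We give a short elementary proof. It needs no upper bound sieve, no second moment inequality, no zero-one law and no previously known case of the Duffin--Schaeffer conjecture. The only result quoted is the classical bound $n/\varphi(n)\ll\log\log n$.
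\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be Lebesgue measure on $\R/\Z$, and let $R_n\subset\R/\Z$ consist of the $\varphi(n)$ reduced fractions with denominator $n$. Given $\psi:\N\to[0,\infty)$, put $r_n=\psi(n)/n$ and
$$
\E_n=\bigcup_{x\in R_n}(x-r_n,\,x+r_n),\qquad
W(\psi)=\bigcap_{M=1}^\infty\bigcup_{n=M}^\infty\E_n .
$$
Thus $x\in W(\psi)$ means that $|nx-a|<\psi(n)$ for infinitely many coprime pairs $(a,n)$. Duffin and Schaeffer~\cite{ds} conjectured that $\lambda(W(\psi))=1$ whenever
\begin{equation}\label{div}
\sum_{n=1}^\infty\frac{\psi(n)\varphi(n)}{n}=\infty .
\end{equation}
This was proved by Koukoulopoulos and Maynard~\cite{km}, and Hauke-Treuer, Vazquez and Walker~\cite{hvw} later found a shorter argument. This note concerns an earlier special case, due to Aistleitner~\cite{slow}. To state it, write
$$
\Delta_h=\left\{n\in\N:\ 2^{2^h}<n\le 2^{2^{h+1}}\right\},\qquad
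S_h=\sum_{n\in\Delta_h}\frac{\psi(n)\varphi(n)}{n}\qquad(h\ge1).
$$

\begin{theorem}[Aistleitner]\label{th1}
Suppose that $\psi$ satisfies~\eqref{div} and that, for some $c>0$,
\begin{equation}\label{slow}
S_h\le\frac ch\qquad(h\ge1).
\end{equation}
Then $\lambda(W(\psi))=1$.
\end{theorem}

The proof in~\cite{slow} starts from two known cases of the conjecture, the Erd\H os--Vaaler theorem~\cite{vaaler} and~\cite[Theorem 2]{pv}. It then applies the overlap estimate of Strauch and of Pollington and Vaughan~\cite{pv}, which rests on an upper bound sieve, followed by the Chung--Erd\H os inequality, the Erd\H os--R\'enyi lemma and Gallagher's zero-one law~\cite{gall}. The stronger results in~\cite{dec,hvw,km} also rely on sieve estimates for overlaps, and they require in addition an analysis of pairs with large greatest common divisor.

We use none of these tools. We bound overlaps by a double count, based on the fact that multiplication by a unit modulo $n$ permutes $R_n$. A union bound then shows that, unless $\bigcup_{m\ge M}\E_m$ nearly fills the circle, a fixed proportion of each sufficiently late $\E_n$ lies outside all its predecessors in this union. That is impossible by~\eqref{div}, because the circle has finite measure.

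Several ideas come from earlier work. The separate treatment of nearby and distant denominators goes back to Haynes, Pollington and Velani~\cite{hpv}, and it was Aistleitner's observation that~\eqref{slow} absorbs a loss of $\log\log n$ in the overlaps. Up to the constant, the inequality in Lemma~\ref{near} is a weak form of the estimate in~\cite{pv}. Its reduction to counting close pairs of fractions is standard, but we have not seen the count done by averaging over units. Lemma~\ref{far} is the classical equidistribution of reduced fractions. Duffin and Schaeffer~\cite{ds} already used such an estimate to reach full measure, and Beresnevich, Hauke and Velani~\cite{bhv} gave general criteria in which equidistribution replaces a zero-one law.

Dividing $\psi$ by $\max(1,hS_h)$ on each block $\Delta_h$ and applying Theorem~\ref{th1} with $c=1$, one also recovers the corollary in~\cite{slow}, which is credited there to Liangpan Li.

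\begin{corollary}
If $\sum_{h\ge1}\min(S_h,1/h)$ diverges, then $\lambda(W(\psi))=1$.
\end{corollary}

The classical theory is presented in~\cite{harman}, and later developments are described in~\cite{hauke}.

\section{Proof of Theorem \ref{th1}}

Let $\|x\|$ denote the distance from $x$ to the nearest integer. All implied constants are absolute. We shall use Landau's bound~\cite[Theorem 328]{hw}
\begin{equation}\label{landau}
\frac{q}{\varphi(q)}\ll\log\log q\qquad(q\ge3).
\end{equation}
If $\psi(n)\le1/2$, then the arcs forming $\E_n$ are disjoint, so that $\lambda(\E_n)=2r_n\varphi(n)$.

\begin{lemma}\label{near}
If $m\ne n$ and $\psi(m),\psi(n)\le1/2$, then
$$
\lambda(\E_m\cap\E_n)\le\frac{2mn}{\varphi(mn)}\,\lambda(\E_m)\lambda(\E_n).
$$
\end{lemma}

\begin{proof}
Put $q=mn$ and $\rho=r_m+r_n$, and let $N$ be the number of pairs $(x,y)\in R_m\times R_n$ with $\|x-y\|<\rho$. We count the triples $(u,x,y)\in\{1,\dots,q\}\times R_m\times R_n$ for which
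$$
0<\|u(x-y)\|<\rho .
$$
If $u$ is coprime to $q$, then multiplication by $u$ permutes each of the disjoint sets $R_m$ and $R_n$, so $u$ occurs in exactly $N$ triples. On the other hand, fix $(x,y)$, and let $d\mid q$ be the order of $x-y$ in $\R/\Z$. As $u$ runs from $1$ to $q$, the point $u(x-y)$ visits each multiple of $1/d$ exactly $q/d$ times. The multiples that count are of the form $\pm k/d$ with $1\le k<\rho d$, so $(x,y)$ occurs in at most $2\rho q$ triples. Hence
$$
\varphi(q)N\le2\rho q\,\varphi(m)\varphi(n).
$$
At most $N$ pairs of arcs, one from $\E_m$ and one from $\E_n$, intersect, and each intersection has measure at most $2\min(r_m,r_n)$. Since $\rho\min(r_m,r_n)\le2r_mr_n$, we get
\[
\lambda(\E_m\cap\E_n)\le2N\min(r_m,r_n)\le\frac{2q}{\varphi(q)}\cdot2r_m\varphi(m)\cdot2r_n\varphi(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{far}
If $\psi(n)\le1/2$ and $A\subset\R/\Z$ is a union of at most $k$ arcs, then
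$$
\lambda(A\cap\E_n)\le\left(\lambda(A)+\frac{2k\sqrt n}{\varphi(n)}\right)\lambda(\E_n).
$$
\end{lemma}

\begin{proof}
After merging arcs we may take them to be disjoint. The number of multiples of $1/d$ in any translate $A-t$ therefore differs from $d\lambda(A)$ by at most $k$. Since $n$ has at most $2\sqrt n$ divisors, M\"obius inversion gives
$$
\#\bigl(R_n\cap(A-t)\bigr)\le\sum_{d\mid n}\bigl(\mu(n/d)\,d\,\lambda(A)+k\bigr)\le\varphi(n)\lambda(A)+2k\sqrt n .
$$
Now integrate over $-r_n<t<r_n$. The integral of the left-hand side is $\lambda(A\cap\E_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We will find an absolute constant $K$ such that~\eqref{div} and~\eqref{slow} imply
\begin{equation}\label{goal}
\lambda(W(\psi))\ge1-Kc
\end{equation}
whenever $c$ is sufficiently small. This suffices: for arbitrary $c$ and small $\varepsilon>0$ it gives $\lambda(W(\psi))\ge\lambda(W(\varepsilon\psi))\ge1-K\varepsilon c$, and we let $\varepsilon\to0$.

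For $n\in\Delta_h$ we have $\psi(n)\le S_h\,n/\varphi(n)\ll c$ by~\eqref{slow} and~\eqref{landau}. As $c$ is small, it follows that $\psi(n)\le1/2$ for all $n\ge5$. Fix $M\ge5$ and put
$$
U_M=\bigcup_{m\ge M}\E_m,\qquad F_n=\E_n\setminus\bigcup_{M\le m<n}\E_m\quad(n\ge M).
$$
Let $n\ge M$ belong to $\Delta_h$, where $h\ge4$. We estimate how much of $\E_n$ is removed in forming $F_n$.

The sets $\E_m$ with $M\le m\le n^{1/8}$ lie in $U_M$ and consist of at most $n^{1/4}$ arcs altogether. By Lemma~\ref{far}, they remove measure at most
$$
\left(\lambda(U_M)+\frac{2n^{3/4}}{\varphi(n)}\right)\lambda(\E_n).
$$
Every $m$ with $n^{1/8}<m<n$ lies in one of $\Delta_{h-3},\dots,\Delta_h$, and satisfies $mn/\varphi(mn)\ll h$ by~\eqref{landau}. So Lemma~\ref{near} and~\eqref{slow} show that the remaining sets remove measure at most
$$
\sum_{n^{1/8}<m<n}\lambda(\E_m\cap\E_n)\ll h\,(S_{h-3}+\dots+S_h)\,\lambda(\E_n)\ll c\,\lambda(\E_n).
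$$
Since $n^{3/4}/\varphi(n)\to0$ by~\eqref{landau}, there is an absolute constant $K$ such that
$$
\lambda(F_n)\ge\bigl(1-Kc-\lambda(U_M)-o(1)\bigr)\lambda(\E_n)\qquad(n\to\infty).
$$
The sets $F_n$ are disjoint, so $\sum_n\lambda(F_n)\le1$, whereas $\sum_n\lambda(\E_n)=\infty$ by~\eqref{div}. This forces $\lambda(U_M)\ge1-Kc$. The sets $U_M$ decrease to $W(\psi)$ as $M\to\infty$, and~\eqref{goal} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{slow} C.~Aistleitner, \emph{A note on the Duffin--Schaeffer conjecture with slow divergence}, Bull. Lond. Math. Soc. \textbf{46} (2014), 164--168; arXiv:1305.1685.

\bibitem{dec} C.~Aistleitner, \emph{Decoupling theorems for the Duffin--Schaeffer problem}, arXiv:1907.04590.

\bibitem{bhv} V.~Beresnevich, M.~Hauke and S.~Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, arXiv preprint, 2024.

\bibitem{ds} R.~J.~Duffin and A.~C.~Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.

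\bibitem{gall} P.~Gallagher, \emph{Approximation by reduced fractions}, J. Math. Soc. Japan \textbf{13} (1961), 342--345.

\bibitem{hw} G.~H.~Hardy and E.~M.~Wright, \emph{An Introduction to the Theory of Numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{harman} G.~Harman, \emph{Metric Number Theory}, Clarendon Press, Oxford, 1998.

\bibitem{hauke} M.~Hauke, \emph{A century of metric Diophantine approximation and half a decade since Koukoulopoulos--Maynard}, arXiv:2505.08901.

\bibitem{hvw} M.~Hauke-Treuer, S.~Vazquez and A.~Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{hpv} A.~Haynes, A.~Pollington and S.~Velani, \emph{The Duffin--Schaeffer conjecture with extra divergence}, Math. Ann. \textbf{353} (2012), 259--273.

\bibitem{km} D.~Koukoulopoulos and J.~Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

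\bibitem{pv} A.~D.~Pollington and R.~C.~Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika \textbf{37} (1990), 190--200.

\bibitem{vaaler} J.~D.~Vaaler, \emph{On the metric theory of Diophantine approximation}, Pacific J. Math. \textbf{76} (1978), 527--539.

\end{thebibliography}

\end{document}
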